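# Characteristic formulae and unique satisfiability: completing the classification in van Glabbeek's branching-time spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modal formula is characteristic for a process when its models are exactly the processes above that process in a given behavioural preorder. Recognizing such formulae is known to be US-hard for ready simulation over an unbounded action set, and for trace simulation and 2-nested simulation over at least two actions. Membership in DP was known for ready simulation and 2-nested simulation, and conjectured for trace simulation.

This paper shows that all three problems are US-complete, and that primality in the logic for trace simulation is coNP-complete. It also settles the case of a single action, where the problem is in P for trace simulation and 2-nested simulation, US-complete for 3-nested simulation, and PSPACE-complete for all finer nested simulations. Together with earlier results, this gives a trichotomy that covers each of these preorders and each size of the action set.

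## 1 Introduction

Each simulation-based preorder in van Glabbeek's spectrum [12] is characterized by a fragment of Hennessy–Milner logic. In each fragment, the behaviour of a finite, loop-free process can be captured by a single *characteristic formula*. For such a formula, model checking and preorder checking are the same task. Boudol and Larsen [7] identified the characteristic formulae for modal refinement as the satisfiable and *prime* ones, and Aceto, Della Monica, Fábregas and Ingólfsdóttir [5] extended that description to the spectrum.

How hard is it to tell whether a given formula is characteristic? For bisimilarity, the problem is PSPACE-complete [4]. Aceto, Achilleos, Chalki and Ingólfsdóttir [1] studied the coarser semantics. Their main theorem places the problem in P for simulation, for complete simulation, and for ready simulation with a fixed action set. For ready simulation with an unbounded action set, it shows that the problem is US-hard and in DP. With at least two actions, it gives US-hardness for trace simulation and 2-nested simulation, and PSPACE-hardness for 3-nested simulation. The same authors later proved membership in DP for 2-nested simulation and PSPACE-completeness for $n$-nested simulation, $n\ge3$ [2]. In their combined account [3], they conjecture that the problem for trace simulation is in DP.

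These results leave several questions open. Does that conjecture hold? Are the three US-hard problems complete for US, for DP, or for something else? And what happens with a single action, where the lower bounds above do not apply?

This paper answers those questions. We prove that the three problems are **US-complete**, that is, equivalent under polynomial-time many-one reductions to deciding whether a Boolean formula has exactly one satisfying assignment. Since $\mathsf{US}\subseteq\mathsf{DP}$, this proves the conjecture in a stronger form and improves both known DP bounds. We also show that primality for trace simulation is coNP-complete. With one action, the nested-simulation hierarchy shifts by exactly one level: the problem is in P for $n=2$, US-complete for $n=3$, and PSPACE-complete for $n\ge4$.

The DP bounds come from testing satisfiability and primality separately. We instead count *minimal models*, since a formula is characteristic exactly when it has one minimal model up to equivalence. We show that minimality can be tested in polynomial time, and that a formula with one, or at least two, minimal models has one, or two, of polynomial size.

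The minimality test adapts the *frontiers* that ten Cate and Dalmau [9] construct for acyclic structures in the homomorphism order, and our procedure for finding a minimal model adapts their learning algorithm. In our setting, every step must also preserve the initials, the traces or the simulation class of each state. Treating the preorders uniformly as constrained simulations follows [11].

Theorem 14 and Table 1 summarize the classification. Section 4 gives consequences for the kernels of the preorders. Two technical proofs are in the appendices.

## 2 Preliminaries

Let $A$ be a finite, non-empty set of actions. It is either *fixed* or *unbounded*, that is, listed as part of the input. As in [1], processes are finite and loop-free. All notions below are invariant under bisimilarity, so we take a *process* to be a finite rooted tree with edges labelled by actions.

We write $p=\sum_i a_i.p_i$ and $p\xrightarrow{a_i}p_i$, and we write $\mathtt 0$ for the empty sum. The size $|p|$ is the number of nodes of $p$, and $p_u$ is the subtree rooted at node $u$. The set of initial actions of $p$ is $I(p)$, its set of traces is $\mathrm{traces}(p)$, and $\mathrm{depth}(p)$ is the length of a longest trace. The *cut* $p^D$ is obtained by deleting all nodes at distance more than $D$ from the root.

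For a relation $R$, write $p\lhd_R q$ if for every $p\xrightarrow{a}p'$ there is some $q\xrightarrow{a}q'$ with $p'\mathrel Rq'$.

**Definition 1** ([12, 13]). The preorder $\lesssim_X$ is the largest relation $R$ such that $p\mathrel Rq$ implies $p\lhd_Rq$ and the following condition:

- none, for simulation ($X=S=1S$);
- $I(p)=\emptyset\Leftrightarrow I(q)=\emptyset$, for complete simulation ($CS$);
- $I(p)=I(q)$, for ready simulation ($RS$);
- $\mathrm{traces}(p)=\mathrm{traces}(q)$, for trace simulation ($TS$);
- $q\lesssim_{(n-1)S}p$, for $n$-nested simulation ($nS$), $n\ge2$.

The kernel of $\lesssim_X$ is written $\equiv_X$.

Processes related by $\lesssim_{TS}$, or by $\lesssim_{nS}$ with $n\ge2$, have the same traces. If $|A|=1$, then simulation and trace inclusion both amount to comparing depths. In that case ${\lesssim_{TS}}={\lesssim_{2S}}$ is the largest simulation that relates only processes of equal depth.

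The logic $\mathcal L_X$ has the usual semantics and the grammar
$$\varphi::=\tau\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\langle a\rangle\varphi,$$
where $\tau$ ranges over *tests*. The tests are $\mathbf{tt}$, $\mathbf{ff}$ and, in addition:

- $\mathbf 0=\bigwedge_{a\in A}[a]\mathbf{ff}$, for $CS$;
- $[a]\mathbf{ff}$, for $RS$;
- $[t]\mathbf{ff}=[a_1]\cdots[a_k]\mathbf{ff}$ with $t=a_1\cdots a_k$, for $TS$;
- $\neg\theta$ with $\theta\in\mathcal L_{(n-1)S}$, for $nS$ with $n\ge2$.

In $\mathcal L_{nS}$, we read $[t]\mathbf{ff}$ as $\neg\langle a_1\rangle\cdots\langle a_k\rangle\mathbf{tt}$. Formulae are given in explicit form, and $|\varphi|$ is the number of symbols in $\varphi$. The modal depth satisfies $\mathrm{md}(\varphi)<|\varphi|$. Model checking takes polynomial time, and $p$ and $p^D$ satisfy the same formulae of modal depth at most $D$.

A formula $\varphi\in\mathcal L_X$ is *characteristic for $p$ within $\mathcal L_X$* if its models are exactly the processes $q$ with $p\lesssim_Xq$. It is *prime* if, for all $\varphi_1,\varphi_2\in\mathcal L_X$, $\varphi\models\varphi_1\vee\varphi_2$ implies $\varphi\models\varphi_1$ or $\varphi\models\varphi_2$. Unsatisfiable formulae are prime. We use the following known results.

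**Proposition 2.**

- (a) [5, 12, 13] We have $p\lesssim_Xq$ iff every formula in $\mathcal L_X$ that holds in $p$ holds in $q$.
- (b) [5]; see [2] for $nS$, $n\ge3$. A formula in $\mathcal L_X$ is characteristic for some process iff it is satisfiable and prime.
- (c) [1] Satisfiability, primality and being characteristic are in P for $\mathcal L_S$, for $\mathcal L_{CS}$, and for $\mathcal L_{RS}$ with a fixed action set.
- (d) [1, 2] These three problems are PSPACE-complete for $\mathcal L_{nS}$ when $n\ge3$ and $|A|\ge2$.

A language is in US [6] if some non-deterministic polynomial-time machine has exactly one accepting path on its members, and on no other input. The problem UniqueSat is US-complete. The class DP [15] consists of the intersections of a language in NP with a language in coNP. We have $\mathsf{coNP}\subseteq\mathsf{US}\subseteq\mathsf{DP}$.

## 3 The complexity of deciding characteristic formulae modulo preorders

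### 3.1 Minimal models

We treat four cases at once. In each, we write $\lesssim$ and $\equiv$ for $\lesssim_X$ and $\equiv_X$, and we use an auxiliary preorder $\sqsubseteq$ with kernel $\approx$.

| Case | $p\sqsubseteq q$ means |
|---|---|
| $X=RS$ | $I(p)\subseteq I(q)$ |
| $X=TS$ | $\mathrm{traces}(p)\subseteq\mathrm{traces}(q)$ |
| $X=2S$ | $p\lesssim_Sq$ |
| $X=3S$ and $\lvert A\rvert=1$ | $p\lesssim_{2S}q$ |

Simulation implies inclusion of initials and of traces. Hence, in all four cases,
$$p\lesssim q\quad\text{iff}\quad q\sqsubseteq p\ \text{ and }\ p\lhd_\lesssim q.\tag{1}$$

If a test holds in $q$ and $p\sqsubseteq q$, then it holds in $p$. Both $\sqsubseteq$ and $\lesssim$ are decidable in polynomial time. Indeed, a tree $p$ has at most $|p|$ traces, and the recursive definitions can be evaluated bottom-up on pairs of nodes.

**Lemma 3.** If $r\lhd_\sqsubseteq s\lhd_\sqsubseteq p$ and $p\sqsubseteq r$, then $r\approx s\approx p$.

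*Proof.* In the first three cases, $\lhd_\sqsubseteq$ is included in $\sqsubseteq$, so $r\sqsubseteq s\sqsubseteq p\sqsubseteq r$. In the fourth case, ${\lesssim_{2S}}\subseteq{\lesssim_S}$, so the same argument shows that $r$, $s$ and $p$ are simulation equivalent. The hypotheses then give $r\lesssim_{2S}s\lesssim_{2S}p\lesssim_{2S}r$. ∎

By induction on $p$, Lemma 3 shows that $p\lesssim q$ implies $p\approx q$. Together with (1), it then gives
$$p\lhd_\lesssim q\lhd_\lesssim p\quad\text{implies}\quad p\equiv q.\tag{2}$$

Call a process *reduced* if no node has distinct children $u,v$, reached by the same action, with $p_u\lesssim p_v$. This is the usual removal of "little brothers" [8].

**Lemma 4.** Every process $p$ is equivalent to a reduced process of size at most $|p|$. Equivalent reduced processes are isomorphic.

*Proof.* If $u,v$ are as above, delete the subtree at $u$. The result is equivalent to $p$, by (2) applied at the parent of $u$ and then at each of its ancestors. Repeating this step gives a reduced process.

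Let $p=\sum_ia_i.p_i$ and $q=\sum_jb_j.q_j$ be reduced and equivalent. For each $i$ there are $j,k$ with $a_i=b_j=a_k$ and $p_i\lesssim q_j\lesssim p_k$. Then $k=i$, so $p_i\equiv q_j$. By symmetry and reducedness, this correspondence is a bijection between the summands. Induction completes the proof. ∎

A model $p$ of $\varphi$ is *minimal* if every model $r\lesssim p$ satisfies $p\lesssim r$. Let $\mu(\varphi)\in\mathbb N\cup\{\infty\}$ be the number of $\equiv$-classes of minimal models.

Processes below $q$ have depth at most $\mathrm{depth}(q)$, so they fall into finitely many classes. Hence every model lies above a minimal one. By Proposition 2(a) and (b),
$$\begin{aligned}
\varphi\text{ is satisfiable}&\iff\mu(\varphi)\ge1,\\
\varphi\text{ is characteristic}&\iff\mu(\varphi)=1,\\
\varphi\text{ is prime}&\iff\mu(\varphi)\le1.
\end{aligned}\tag{3}$$

### 3.2 The upper bounds

We first show how to recognize minimal models. For a reduced process $p=\sum_{i=1}^ka_i.p_i$, define its *frontier* $F(p)$ recursively by
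$$p^{(i)}=\sum_{j\ne i}a_j.p_j+\sum_{s\in F(p_i)}a_i.s,\qquad F(p)=\{p^{(i)}\mid 1\le i\le k,\ p\sqsubseteq p^{(i)}\}.$$
In particular, $F(\mathtt 0)=\emptyset$. For example, under ready simulation, the frontier of $a.(b.\mathtt0+b.c.\mathtt0)$ has the single element $a.b.\mathtt0+a.b.c.\mathtt0$. Going down in the preorder may therefore increase the size.

**Lemma 5.** Let $p$ be reduced.

- (a) Every $s\in F(p)$ satisfies $s\lesssim p$ and $p\not\lesssim s$.
- (b) If $r\lesssim p$ and $p\not\lesssim r$, then $r\lesssim s$ for some $s\in F(p)$.
- (c) The members of $F(p)$ have total size at most $|p|^2$.

*Proof.* We use induction on $p$.

(a) Let $p^{(i)}\in F(p)$. The induction hypothesis gives $p^{(i)}\lhd_\lesssim p$, so $p^{(i)}\lesssim p$ by (1). The transition $p\xrightarrow{a_i}p_i$ has no match in $p^{(i)}$. The summands $a_j.p_j$ with $j\neq i$ do not match it because $p$ is reduced, and the others do not by the induction hypothesis.

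(b) Since $r\lesssim p$, we have $r\approx p$. So, by (1), there is an $i$ such that no $r\xrightarrow{a_i}r'$ satisfies $p_i\lesssim r'$.

Consider any transition $r\xrightarrow{a}r'$, and choose $j$ with $a_j=a$ and $r'\lesssim p_j$. If $j\ne i$, the transition is matched in $p^{(i)}$ by $a_j.p_j$. If $j=i$, then $r'$ is strictly below $p_i$, so it is below a member of $F(p_i)$, and the transition is again matched.

Thus $r\lhd_\lesssim p^{(i)}\lhd_\lesssim p$. Lemma 3 gives $r\approx p^{(i)}\approx p$. Hence $p^{(i)}\in F(p)$ and $r\lesssim p^{(i)}$.

(c) We have $|p^{(i)}|\le|p|-|p_i|+|p_i|^2\le|p|\,|p_i|$, and $\sum_i|p_i|<|p|$. ∎

**Corollary 6.** A reduced model $p$ of $\varphi$ is minimal iff no member of $F(p)$ satisfies $\varphi$. This can be checked in polynomial time.

*Proof.* The models of $\varphi$ are closed upwards under $\lesssim$, so the equivalence follows from Lemma 5(a) and (b). By (c), the frontier can be computed bottom-up in polynomial time. ∎

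Minimal models can be arbitrarily large. For instance, every chain is a minimal model of $\mathbf{tt}$. However, small ones suffice to distinguish the cases in (3).

**Proposition 7.** Let $N=|\varphi|$.

- (a) If $\mu(\varphi)\ge1$, then $\varphi$ has a minimal model of size at most $N^3$ and depth less than $N$.
- (b) If $\mu(\varphi)\ge2$, then $\varphi$ has two inequivalent minimal models of size at most $8N^7$.

The proof is in Appendix A.

**Theorem 8.** In each of the four cases, with $A$ fixed or unbounded in the first three, deciding characteristic formulae is in US, satisfiability is in NP, and primality is in coNP.

*Proof.* Encode a tree canonically by listing the encodings of its summands in lexicographic order, recursively. Consider a machine that, on input $\varphi$, guesses a string of suitable polynomial length, with one path for each string. It accepts iff the string is the canonical encoding of a reduced minimal model of $\varphi$ of size at most $8|\varphi|^7$. By Corollary 6, it runs in polynomial time.

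By Lemma 4, different accepting paths give inequivalent minimal models. By Lemma 4 and Proposition 7, the number $\mathrm{acc}(\varphi)$ of accepting paths therefore satisfies
$$\min\{\mathrm{acc}(\varphi),2\}=\min\{\mu(\varphi),2\}.$$
By (3), $\varphi$ is characteristic iff there is exactly one accepting path. One accepting path certifies satisfiability, and two certify non-primality. ∎

### 3.3 The lower bounds

The next proposition is new for 3-nested simulation over one action. In the other cases, the hardness results it yields are from [1], as is the reduction for $RS$. We give a common proof, whose stronger conclusions are also used in Section 4.

Except in the case of $RS$, we need formulae $U(p)\in\mathcal L_X$ such that $q\models U(p)$ iff $q\sqsubseteq p$.

- For $TS$, let $U(p)$ be the conjunction of all $[tc]\mathbf{ff}$ with $t\in\mathrm{traces}(p)$, $c\in A$ and $tc\notin\mathrm{traces}(p)$.
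- For $2S$, let $U(p)=\neg\xi(p)$, where $\xi(p)=\bigvee_{c\in A}\langle c\rangle\bigwedge_{p\xrightarrow{c}p'}\xi(p')$.
- For $3S$ with $A=\{a\}$, let $U(p)=\neg\xi(p)$, where $\xi(p)=\neg\langle a\rangle^{\mathrm{depth}(p)}\mathbf{tt}\vee\langle a\rangle\bigwedge_{p\xrightarrow{a}p'}\xi(p')$.

By (1), the standard formula $\chi(p)=U(p)\wedge\bigwedge_{p\xrightarrow{c}p'}\langle c\rangle\chi(p')$ is characteristic for $p$. These formulae have polynomial size because $p$ is a tree.

When $A=\{a\}$, let $c_d$ be the chain with $d$ edges. The formula $\delta_d=\langle a\rangle^d\mathbf{tt}\wedge\neg\langle a\rangle^{d+1}\mathbf{tt}\in\mathcal L_{2S}$ says that the depth is $d$.

**Proposition 9.** Let $X=RS$ with $A$ unbounded, or $X\in\{TS,2S\}$ with $|A|\ge2$, or $X=3S$ with $|A|=1$. From a Boolean formula $f$ one can compute, in polynomial time, a formula $\varphi_f\in\mathcal L_X$ such that $\mu(\varphi_f)$ is the number of satisfying assignments of $f$.

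*Proof.* Let $f$ be in negation normal form over $x_1,\dots,x_m$. Identify assignments with sets $V\subseteq[m]=\{1,\dots,m\}$. We shall define processes $p_V$ and formulae $\beta,P_i,N_i$. Put
$$\varphi_V=\beta\wedge\bigwedge_{i\in V}P_i\wedge\bigwedge_{i\notin V}N_i.$$
The definitions will ensure that

1. $P_i\wedge N_i$ is unsatisfiable,
2. $p_V\models\varphi_V$, and
3. $q\models\varphi_V$ implies $p_V\lesssim q$.

Let $\varphi_f$ be the conjunction of $\beta$, of $\bigwedge_i(P_i\vee N_i)$, and of the formula obtained from $f$ by replacing $x_i$ with $P_i$ and $\neg x_i$ with $N_i$. By property 1, $\varphi_f$ is equivalent to the disjunction of the $\varphi_V$ with $V\models f$.

The $p_V$ are pairwise incomparable: if $p_V\lesssim p_{V'}$, then $p_{V'}$ satisfies both $\varphi_V$ and $\varphi_{V'}$, so $V=V'$. Hence, up to equivalence, the minimal models of $\varphi_f$ are exactly the $p_V$ with $V\models f$.

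In each construction below, properties 1 and 2 are immediate, so we verify property 3.

*Ready simulation.* Take $A=\{a_1,\dots,a_m\}$ and
$$p_V=\sum_{i\in V}a_i.\mathtt0,\qquad\beta=\mathbf{tt},\qquad P_i=\langle a_i\rangle\mathbf0,\qquad N_i=[a_i]\mathbf{ff}.$$
A model of $\varphi_V$ has the same initials as $p_V$ and matches all its transitions.

*Trace simulation and 2-nested simulation.* Let $a,b\in A$ be distinct. For a word $u$, define a process $\widehat u$ by
$$\widehat\varepsilon=\mathtt0,\qquad\widehat{cu}=\sum_{u'\text{ a prefix of }u}c.\widehat{u'}.$$
Its size is $2^{|u|}$, and its traces are the prefixes of $u$. We claim that
$$\text{if the traces of $s$ are exactly the prefixes of $u$, then }s\lesssim_{2S}\widehat u.\tag{4}$$
Indeed, each transition of $s$ is matched in $\widehat u$ by induction on $|u|$, and $\widehat u\lesssim_Ss$ because $s$ has the trace $u$.

Let $k=\lceil\log_2m\rceil$, and let $B$ be the set of words over $\{a,b\}$ of length at most $k$. Choose distinct words $w_1,\dots,w_m$ of length $k+1$ over $\{a,b\}$, and put $B_V=B\cup\{w_i\mid i\in V\}$. Define
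$$p_V=\sum_{u\in B_V}a.\widehat u,\qquad\beta=U(p_{[m]})\wedge\bigwedge_{u\in B}\langle a\rangle\chi(\widehat u),$$
$$P_i=\langle a\rangle\chi(\widehat{w_i}),\qquad N_i=[aw_i]\mathbf{ff}.$$
All these objects have polynomial size. Let $q\models\varphi_V$. The diamond conjuncts give $p_V\lhd_\lesssim q$, so it remains to prove $q\sqsubseteq p_V$.

For $TS$, every trace of $q$ is a trace of $p_{[m]}$ other than the $aw_i$ with $i\notin V$. It is therefore a trace of $p_V$.

For $2S$, we have $q\lesssim_Sp_{[m]}$. So every transition of $q$ has the form $q\xrightarrow{a}s$, where the traces of $s$ are the prefixes of some $u\in B_{[m]}$. The conjuncts $N_i$ force $u\in B_V$, and (4) gives $s\lesssim_{2S}\widehat u$. Thus $q\lhd_\lesssim p_V$, and (2) shows that in fact $q\equiv_{2S}p_V$.

*3-nested simulation with $A=\{a\}$.* Define
$$p_V=a.c_{m+1}+\sum_{i\in V}a.c_i,\qquad\beta=U(p_{[m]})\wedge\langle a\rangle\chi(c_{m+1}),$$
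$$P_i=\langle a\rangle\chi(c_i),\qquad N_i=\neg\langle a\rangle\delta_i.$$
By induction on $i$, any $s\lesssim_{2S}c_i$ is bisimilar to $c_i$. If $q\models\varphi_V$, then $q\lesssim_{2S}p_{[m]}$, so each successor of $q$ is bisimilar to some $c_i$ with $1\le i\le m+1$. The remaining conjuncts say that the indices that occur are exactly those in $V\cup\{m+1\}$. Hence $q$ is bisimilar to $p_V$. ∎

**Corollary 10.** In the cases of Proposition 9, deciding characteristic formulae is US-complete, satisfiability is NP-complete, and primality is coNP-complete.

*Proof.* Theorem 8 gives the upper bounds. By (3), the map $f\mapsto\varphi_f$ gives the first two lower bounds. For the third, apply it to $(f\wedge\neg y)\vee(y\wedge\bigwedge_i\neg x_i)$, where $y$ is fresh. This formula has exactly one more satisfying assignment than $f$. ∎

### 3.4 The remaining cases with one action

We first show that a minimal model can be found from any model. The following lemma holds in all four cases of Section 3.1 and is proved in Appendix B.

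**Lemma 11.** Given $\varphi$ and a model $q$ of $\varphi$, one can compute a minimal model $p\lesssim q$ in polynomial time.

**Proposition 12.** Let $|A|=1$ and $X\in\{TS,2S\}$. Satisfiability, primality and being characteristic are in P for $\mathcal L_X$.

*Proof.* Here $\sqsubseteq$ compares depths, so the truth of a test depends only on depth. The chain $c_d$ is below every process of depth $d$. If $q_1$ and $q_2$ have equal depth, then both are below $q_1+q_2$.

Let $N=|\varphi|$, and let $p$ be a process. Let $v$ range over the nodes of $p$ and an extra symbol $\bot$, with the convention that $p_\bot\lesssim s$ is always false. For $0\le d\le N$, and for subformulae $\psi$ of $\varphi$ that are not strictly inside a test, define two predicates:

- $G(\psi,d,v)$: some model of $\psi$ of depth $d$ has no successor $s$ with $p_v\lesssim s$.
- $H(\psi,d,v)$: some model $q$ of $\psi$ of depth $d$ satisfies $p_v\not\lesssim q$.

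We have $H(\psi,d,\bot)=G(\psi,d,\bot)$. For a node $v$, (1) gives
$$H(\psi,d,v)\iff\big(d>\mathrm{depth}(p_v)\wedge G(\psi,d,\bot)\big)\ \vee\bigvee_{v'\text{ a child of }v}G(\psi,d,v').$$

If $d>0$ and $p_v\lesssim c_{d-1}$, then $G(\psi,d,v)$ is false, since every process of depth $d$ has a successor above $c_{d-1}$. Otherwise,
$$\begin{aligned}
G(\tau,d,v)&\iff c_d\models\tau,\\
G(\psi_1\vee\psi_2,d,v)&\iff G(\psi_1,d,v)\vee G(\psi_2,d,v),\\
G(\psi_1\wedge\psi_2,d,v)&\iff G(\psi_1,d,v)\wedge G(\psi_2,d,v),\\
G(\langle a\rangle\psi,d,v)&\iff H(\psi,e,v)\text{ for some }e<d.
\end{aligned}$$
The implications from left to right are clear. For the converse implications, the witnesses are, in order: $c_d$; a witness for a disjunct; the sum of the two witnesses; and $c_d+a.q$, where $q$ witnesses $H(\psi,e,v)$. Both predicates, with witnesses of size at most $|\psi|(N+1)$, can thus be computed in polynomial time.

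The entries with $v=\bot$ do not depend on $p$. By cutting a model, $\varphi$ is satisfiable iff $G(\varphi,d,\bot)$ holds for some $d<N$. If it is satisfiable, Lemma 11 turns a witness into a minimal model $p$ of depth less than $N$.

The formula is characteristic iff all its models are above $p$. A model of depth greater than $N$ can be cut to a model of depth $N$, which is not above $p$. Hence $\varphi$ is characteristic iff $H(\varphi,d,v_0)$ fails for all $d\le N$, where $v_0$ is the root of $p$. Primality follows from Proposition 2(b). ∎

For the last lower bound, we use Ladner's encoding of quantified Boolean formulae [14], with chains in place of propositional variables. Variable-free modal logic is known to be PSPACE-hard [10]. Here we also have to keep the alternation of modalities within $\mathcal L_{4S}$.

**Proposition 13.** Let $|A|=1$ and $n\ge4$. Satisfiability, primality and being characteristic are PSPACE-complete for $\mathcal L_{nS}$.

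*Proof.* *Hardness.* Let $\Phi=Q_1x_1\cdots Q_mx_m\,f$, with $f$ in conjunctive normal form. Give the literals $\ell$ distinct numbers $\#\ell\in\{0,\dots,2m-1\}$, and put
$$\mathit{big}=\langle a\rangle^{2m+1}\mathbf{tt},\qquad t_\ell=\langle a\rangle\delta_{\#\ell},\qquad\mathit{next}_\ell=\langle a\rangle(\mathit{big}\wedge t_\ell).$$
For $0\le j<m$, let $\mathit{need}_j$ be the conjunction of $\mathit{next}_{x_{j+1}}$ and $\mathit{next}_{\neg x_{j+1}}$ if $Q_{j+1}=\forall$, and their disjunction otherwise. All these formulae are in $\mathcal L_{2S}$. Therefore
$$\begin{aligned}
\mathit{bad}_j&=\neg\mathit{need}_j\vee\bigvee_\ell\big(t_\ell\wedge\langle a\rangle(\mathit{big}\wedge\neg t_\ell)\big)\qquad(0\le j<m),\\
\mathit{bad}_m&=\bigvee_i(t_{x_i}\wedge t_{\neg x_i})\vee\neg\bigwedge_{C\in f}\bigvee_{\ell\in C}t_\ell
\end{aligned}$$
are in $\mathcal L_{3S}$, and
$$\psi=\mathit{big}\wedge\neg\bigvee_{j=0}^m\langle a\rangle^j(\mathit{big}\wedge\mathit{bad}_j)$$
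is in $\mathcal L_{4S}\subseteq\mathcal L_{nS}$.

Suppose that $\Phi$ is true, and take the tree of a winning strategy for the existential player. To each of its nodes attach a successor $c_{2m}$, and a successor $c_{\#\ell}$ for every literal $\ell$ chosen on the path to that node. The nodes satisfying $\mathit{big}$ are exactly the strategy nodes. Such a node satisfies $t_\ell$ iff $\ell$ has been chosen. Hence no strategy node at level $j$ satisfies $\mathit{bad}_j$, and the tree is a model of $\psi$.

Conversely, a model of $\psi$ gives a winning strategy. After $j$ moves, the existential player keeps a node at level $j$ that satisfies $\mathit{big}$ and satisfies $t_\ell$ for every literal $\ell$ chosen so far. The failure of $\mathit{bad}_j$ lets her maintain this invariant for one more move. At level $m$, the failure of $\mathit{bad}_m$ implies that every clause contains a chosen literal. Thus $\psi$ is satisfiable iff $\Phi$ is true.

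As in [1], now consider $\mathbf0\vee\psi$, which is satisfiable. If $\psi$ is unsatisfiable, this formula is characteristic for $\mathtt0$. Otherwise it has models of different depths, so it is neither characteristic nor prime. Since PSPACE is closed under complement, all three problems are PSPACE-hard.

*Membership.* Satisfiability is in PSPACE [14]. Given $\varphi$ over $\{a\}$, let $d=\mathrm{md}(\varphi)$ and
$$\varphi'=\varphi\wedge\bigwedge_{j\le d}[a^jb]\mathbf{ff}.$$
We show that $\varphi$ is characteristic over $\{a\}$ iff $\varphi'$ is characteristic over $\{a,b\}$. Parts (d) and (b) of Proposition 2 then give the remaining upper bounds.

Note that the models of $\varphi$ over $\{a\}$ are exactly the models of $\varphi'$ that use only $a$. Moreover, if $q\models\varphi'$, then $q^d$ is such a model.

Suppose that $\varphi$ is characteristic. Then all its models have the same depth. That depth is less than $d$, since otherwise we could attach a long chain at level $d$ without changing the truth of $\varphi$. So every model $q$ of $\varphi'$ equals $q^d$, and the two formulae have the same models.

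Conversely, suppose that $\varphi'$ is characteristic for $p$. Then $p$ has the same traces as the model $p^d$, so $p$ uses only $a$. Hence $\varphi$ is characteristic for $p$. ∎

### 3.5 The classification

**Theorem 14.** Deciding whether a formula in $\mathcal L_X$ is characteristic for some process within $\mathcal L_X$ is:

- (a) in P for $X\in\{S,CS\}$, for $X=RS$ with a fixed action set, and for $X\in\{TS,2S\}$ with one action;
- (b) US-complete for $X=RS$ with an unbounded action set, for $X\in\{TS,2S\}$ with at least two actions (fixed or unbounded), and for $X=3S$ with one action;
- (c) PSPACE-complete for $X=3S$ with at least two actions, and for $X=nS$, $n\ge4$, with any action set.

In case (a), satisfiability and primality are in P. In case (b), they are NP-complete and coNP-complete, respectively. In case (c), both are PSPACE-complete.

*Proof.* Part (a) follows from Propositions 2(c) and 12. Part (b) is Corollary 10. Part (c) follows from Propositions 2(d) and 13. ∎

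| Logic | One action | Fixed $\lvert A\rvert\ge2$ | Unbounded $A$ |
|---|---|---|---|
| $\mathcal L_S$, $\mathcal L_{CS}$ | P | P | P |
| $\mathcal L_{RS}$ | P | P | **US-complete** |
| $\mathcal L_{TS}$, $\mathcal L_{2S}$ | **P** | **US-complete** | **US-complete** |
| $\mathcal L_{3S}$ | **US-complete** | PSPACE-complete | PSPACE-complete |
| $\mathcal L_{nS}$, $n\ge4$ | **PSPACE-complete** | PSPACE-complete | PSPACE-complete |

**Table 1.** The complexity of deciding characteristic formulae. Bold entries are established here, with US-hardness for at least two actions already stated in [1]. The other entries are from [1, 2].

**Remark 15.** The problems in Theorem 14(b) are DP-complete under many-one reductions iff $\mathsf{US}=\mathsf{DP}$. That equality holds relative to one oracle and fails relative to another [6]. Like UniqueSat, the problems are DP-complete under the randomized reductions of Valiant and Vazirani [16].

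## 4 A note on characteristic formulae modulo equivalence relations

A formula is *characteristic modulo $\equiv_X$* if its models form exactly one $\equiv_X$-class. For $TS$ and $2S$ with at least two actions, recognizing such formulae is coNP-hard [1, 3]. Our constructions give more.

**Theorem 16.** In the four cases of Section 3.1, deciding characteristic formulae modulo $\equiv_X$ is in US. It is US-complete for $2S$ with at least two actions, for $TS$ with an unbounded action set, and for $3S$ with one action.

*Proof.* Let $N=|\varphi|$. Extend the machine of Theorem 8 with a second branch. This branch guesses two processes $p,q$ of size at most $8N^7$, and accepts if both are models and $q\not\lesssim p$.

If $\mu(\varphi)=0$, there is no accepting path. If $\mu(\varphi)\ge2$, there are at least two. If $\mu(\varphi)=1$, the first branch has exactly one accepting path. In that case, by Proposition 7(a) and Lemma A.6, the second branch has an accepting path iff some model is not equivalent to the least one. This proves membership.

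For $2S$ and $3S$, the proof of Proposition 9 showed that every model of $\varphi_V$ is equivalent to $p_V$. So $\varphi_f$ is characteristic modulo $\equiv_X$ iff $f$ has exactly one satisfying assignment. For $TS$, use the construction for $RS$ with $\beta=\bigwedge_{a,b\in A}[ab]\mathbf{ff}$. Then every model of $\varphi_V$ is bisimilar to $p_V$, and the same conclusion follows. ∎

## 5 Conclusions

We have completed the classification begun in [1]. For each simulation-based preorder considered there, each level of nesting and each size of the action set, deciding characteristic formulae is in P, US-complete or PSPACE-complete. The same three regions determine the complexity of satisfiability and primality. In particular, the DP upper bound conjectured in [3] for trace simulation holds, and it can be lowered to US.

Some neighbouring questions remain open. For characteristic formulae modulo $\equiv_{TS}$ with a fixed action set of size at least two, we have membership in US but only the known coNP lower bound. Our size bounds also depend on formulae being given in explicit form, so they do not cover systems of equations or fixed-point operators.

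## A Small minimal models

Both appendices concern the four cases of Section 3.1.

A *homomorphism* from $p$ to $q$ is a map $h$ on nodes that preserves the root and the labelled edges, and satisfies $p_u\approx q_{h(u)}$ for all $u$. By (1) and the inclusion ${\lesssim}\subseteq{\approx}$, a homomorphism exists iff $p\lesssim q$.

A *pruning* of $q$ is a set $K$ of nodes that contains the root and is closed under taking parents. It determines a process $q|K$.

- The pruning $K$ is *safe* if $(q|K)_u\sqsubseteq q_u$ for all $u\in K$.
- It is *tall* if each $u\in K$ that is not a leaf of $q$ has a child in $K$ whose subtree has maximum depth among the children of $u$.

Tall prunings are safe. In the first three cases, every pruning is safe. In the fourth, a tall pruning preserves the depth of every retained node, so the inclusion is a depth-preserving simulation.

Unions of tall prunings are tall. If $\mathrm{depth}(q)\le D$, every pruning $Y$ extends to a tall one with at most $(D+1)|Y|$ nodes: add one longest path from each node of $Y$.

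**Lemma A.1.** If $q\models\varphi$, there is a pruning $W$ of $q$ with $|W|\le|\varphi|$ such that $q|K\models\varphi$ for every safe pruning $K\supseteq W$.

*Proof.* We use induction on $\varphi$. For a test, take the root alone, since tests are closed downwards under $\sqsubseteq$. For a conjunction, take the union of the two prunings. For a disjunction, use a disjunct that holds. For $\langle a\rangle\psi$, take the root together with a pruning for $\psi$ in an $a$-successor that satisfies $\psi$. ∎

We call $W$ a *skeleton* for $\varphi$ in $q$.

**Lemma A.2.** If $r\models\varphi$ and $r\lesssim q$, then $\varphi$ has a model $r'\lesssim r$ with $|r'|\le|\varphi|\,|q|$. In particular, every minimal model below $q$ is equivalent to one of at most that size.

*Proof.* At each node of $r$, group the children by their incoming action and their $\approx$-class, and choose one *representative* from each group. For a node $w$, let $K_w$ be the least set that contains $w$ and contains the representative children of each of its members. Let $W$ be a skeleton for $\varphi$ in $r$, and put $K=\bigcup_{w\in W}K_w$ and $r'=r|K$.

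We show that $r'_u\approx r_u$ for all $u\in K$, working from the leaves upwards. The induction hypothesis and the presence of all representatives give $r_u\lhd_\sqsubseteq r'_u\lhd_\sqsubseteq r_u$, so Lemma 3 applies. Hence $K$ is safe and $r'\models\varphi$. The inclusion is a homomorphism, so $r'\lesssim r$.

Let $h$ be a homomorphism from $r$ to $q$. We claim that $h$ is injective on each $K_w$. Otherwise, choose distinct nodes of $K_w$ with the same image, as close to $w$ as possible. They lie on the same level. Since $q$ is a tree, their parents have the same image, and therefore coincide. The two nodes are then representatives with the same parent, action and $\approx$-class, a contradiction.

Thus $|K|\le|W|\,|q|\le|\varphi|\,|q|$. ∎

**Lemma A.3.** If $D>\mathrm{depth}(p)$, then $p\lesssim q$ iff $p\lesssim q^D$, and $q\lesssim p$ iff $q^D\lesssim p$.

*Proof.* If $q^D\ne q$, then both $q$ and $q^D$ are deeper than $p$, so neither is simulated by $p$. This proves the second equivalence.

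We also have $q\sqsubseteq p$ iff $q^D\sqsubseteq p$. For $RS$, this holds because $D\ge1$. In the other cases, both sides are false when $q^D\ne q$, again by comparing depths. The first equivalence now follows from (1) by induction on $p$. ∎

**Lemma A.4.** Let $R$ be $\sqsubseteq$ or $\lesssim$, and suppose that $q\mathrel Rp$ fails. There is a pruning $Y$ of $q$ with $|Y|\le|p|+1$ such that $(q|K)\mathrel Rp$ fails for every tall pruning $K\supseteq Y$.

*Proof.* If $R$ is inclusion of initials, keep one edge with a label outside $I(p)$. If it is trace inclusion, keep a path for a shortest trace of $q$ that $p$ lacks. That path has at most $\mathrm{depth}(p)+1\le|p|$ edges.

Otherwise, $R$ is $\lesssim_S$, or $\lesssim_{2S}$ over one action, or $\lesssim$. Then $q\mathrel Rp$ is the conjunction of $q\lhd_Rp$ and a side condition. The side condition is, respectively, empty, $\mathrm{depth}(p)\le\mathrm{depth}(q)$, or $p\sqsubseteq q$. If it fails for $q$, it fails for every tall pruning of $q$, and we take the root alone.

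If it holds, some $a$-child $u$ of the root of $q$ is such that $q_u\mathrel Rp'$ fails for every $p\xrightarrow{a}p'$. Let $Y$ consist of the root, $u$, and the prunings of $q_u$ obtained by induction for these $p'$. It has the required property, and it has at most $1+\sum_{p\xrightarrow{a}p'}|p'|\le|p|$ edges. ∎

**Lemma A.5.** Suppose that $p\not\lesssim q$ and $\mathrm{depth}(q)\le D$. Every tall pruning $W$ of $q$ extends to a tall pruning $K$ with $p\not\lesssim q|K$ and $|K|\le C|W|$, where $C=(|p|+1)(D+1)$.

*Proof.* We use induction on $p$.

If $q\not\sqsubseteq p$, take $Y$ from Lemma A.4, extend it to a tall pruning with at most $C$ nodes, and let $K$ be the union of that pruning with $W$. Then $q|K\not\sqsubseteq p$, so $p\not\lesssim q|K$. Since the root is shared, $|K|\le|W|+C-1\le C|W|$.

Otherwise, by (1), there is a transition $p\xrightarrow{a}p'$ such that $p'\not\lesssim q_u$ for every $a$-child $u$ of the root. For each such $u$ that belongs to $W$, apply the induction hypothesis to $p'$, to $q_u$, and to the part $W_u$ of $W$ in that subtree. This gives a tall pruning $K_u\supseteq W_u$ of $q_u$ with $|K_u|\le C|W_u|$.

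Put $K=W\cup\bigcup_uK_u$. The sets $W_u$ are disjoint, so $|K|\le C|W|$. No new child of the root was added, so the transition $p\xrightarrow{a}p'$ has no match in $q|K$. ∎

**Proof of Proposition 7.** (a) Cut a model at level $N-1$, and extend a skeleton of the result to a tall pruning. This gives a model of size at most $N^2$ and depth less than $N$. By Lemma A.2, there is a minimal model $p$ below it with $|p|\le N^3$. Its depth is also less than $N$.

(b) Take $p$ from (a). Since $\mu(\varphi)\ge2$, some model $q$ satisfies $p\not\lesssim q$. By Lemma A.3, we may assume that $\mathrm{depth}(q)\le N$.

Extend a skeleton in $q$ to a tall pruning with at most $N(N+1)$ nodes, and apply Lemma A.5. We obtain a model $q'$ with $p\not\lesssim q'$ and
$$|q'|\le N(N+1)^2(N^3+1)\le8N^6.$$
By Lemma A.2, there is a minimal model $r\lesssim q'$ with $|r|\le8N^7$. It is not equivalent to $p$, since $p\not\lesssim q'$. ∎

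The last lemma of this appendix is used only in Theorem 16.

**Lemma A.6.** Let $N=|\varphi|$, $|p|\le N^3$ and $\mathrm{depth}(p)<N$. If $\varphi$ has a model $q$ with $q\not\lesssim p$, then it has such a model of size at most $8N^7$.

*Proof.* By Lemma A.3, we may assume that $\mathrm{depth}(q)\le N$. Take the union of a skeleton and the pruning given by Lemma A.4 for $\lesssim$. Extend it to a tall pruning with at most $(N+N^3+1)(N+1)\le8N^7$ nodes. Lemmas A.1 and A.4 show that the resulting process is as required. ∎

## B Computing a minimal model

Call a model $p$ of $\varphi$ *lean* if deleting a non-root node, with its descendants, never gives a model below $p$. From any model, a lean model below it can be computed in polynomial time by performing such deletions as long as possible. Lean models are reduced, by the proof of Lemma 4.

**Lemma B.1.** Every homomorphism $h$ from a model $r$ of $\varphi$ to a lean model $p$ of $\varphi$ is surjective.

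*Proof.* The image of $h$ is a pruning of $p$. If it is not all of $p$, choose a node $u$ outside the image whose parent is in the image. Let $s$ be $p$ with the subtree at $u$ deleted. Then $s$ contains the image of $h$.

We show that $s_w\approx p_w$ for every node $w$ of $s$, working from the leaves upwards. If $w$ is outside the image, it is not an ancestor of $u$, so $s_w=p_w$. If $w=h(v)$, the induction hypothesis gives $r_v\lhd_\sqsubseteq s_w\lhd_\sqsubseteq p_w$. Since $p_w\approx r_v$, Lemma 3 applies.

Hence $h$ is a homomorphism from $r$ to $s$, and the inclusion is a homomorphism from $s$ to $p$. So $s$ is a model below $p$, contradicting leanness. ∎

**Proof of Lemma 11.** Compute a lean model $q_0\lesssim q$. As long as some $s\in F(q_k)$ satisfies $\varphi$, compute a lean model $q_{k+1}\lesssim s$.

By Lemma 5(a), this sequence is strictly decreasing, so it is finite. By Corollary 6, its last member is a minimal model. By Lemma A.2, that member is equivalent to a model $r$ with $|r|\le|\varphi|\,|q|$.

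Since $r\lesssim q_k$, Lemma B.1 gives $|q_k|\le|r|$ for every $k$. It also gives a surjective homomorphism from $q_{k+1}$ to $q_k$. This map is not bijective, because a bijective homomorphism between trees is an isomorphism. Hence $|q_k|<|q_{k+1}|$.

There are therefore at most $|\varphi|\,|q|$ iterations, and each takes polynomial time by Lemma 5(c). ∎
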